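\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ep}{\hfill$\blacksquare$}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bT}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of Dynamical Localization for the Chalker-Coddington Model far from Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asch, Bourget and Joye proved that the Chalker-Coddington network is dynamically localized when one of its two scattering amplitudes is small. We give an elementary, self-contained proof of their theorem by averaging over one phase at a time along the four sites of a plaquette. The argument works directly in infinite volume and gives an explicit range of parameters.
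\end{abstract}

\section{Introduction, model and results}\label{sec:intro}

The network of Chalker and Coddington \cite{cc} is a standard model for the plateau transition of the quantum Hall effect; the physics is surveyed in \cite{kok}. At each time step a particle turns to one side or the other, with amplitudes of moduli $|t|$ and $|r|$, and picks up a random phase attached to the site it reaches. If $rt=0$ it circles a plaquette forever. Localization is expected to persist as long as $|r|\neq|t|$.

Asch, Bourget and Joye proved spectral localization on cylinders in \cite{abj1}, and dynamical localization in the plane for small $|rt|$ in \cite{abj2}. The second result rests on the fractional moment method of Aizenman and Molchanov \cite{aim}, carried over to unitary operators in \cite{j1,hjs}. Its proof combines unitary restrictions to large boxes, an estimate on their spectral gaps, a geometric resolvent identity and two resampling arguments, and then invokes the localization criteria of \cite{hjs}. Finite volume methods have also been applied to quantum walks \cite{j2,schaefer}. Recently Joye, Schaefer and Warzel \cite{jsw} obtained dynamical localization for scattering quantum walks with fewer random phases, using eigenfunction correlators of unitary restrictions. Our purpose is to prove the theorem of \cite{abj2} without any of these tools.

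We recall the model. Let $\pi_{\circlearrowleft}$ and $\pi_{\circlearrowright}$ be the permutations of $\bZ^{2}$ whose cycles, the \emph{plaquettes}, are for $j,k\in\bZ$
\begin{align*}
\pi_{\circlearrowleft}:&\quad(2j,2k)\to(2j+1,2k)\to(2j+1,2k+1)\to(2j,2k+1)\to(2j,2k),\\
\pi_{\circlearrowright}:&\quad(2j,2k)\to(2j,2k-1)\to(2j-1,2k-1)\to(2j-1,2k)\to(2j,2k).
\end{align*}
With $(t,r)=(\cos\varphi,\sin\varphi)$ and $\{e_\mu\}$ the standard basis of $l^{2}(\bZ^{2})$, set
\begin{equation}\label{def:u}
U_{\omega}(\varphi):=D_{\omega}S(\varphi),\qquad
S(\varphi)e_{\mu}:=t\,e_{\pi_{\circlearrowleft}\mu}+ir\,e_{\pi_{\circlearrowright}\mu},\qquad
D_{\omega}e_{\mu}:=\omega_{\mu}e_{\mu}.
\end{equation}
The phases $\omega_{\mu}$ are independent, and each is distributed according to the normalized Lebesgue measure $\ell$ of the unit circle $\bT$. The operator $S(\varphi)$ is unitary because $\pi_{\circlearrowleft}^{-1}\pi_{\circlearrowright}$ is an involution. We write $|\mu|$ for the Euclidean norm, $|\mu|_{\infty}$ for the maximum norm, and $|X|^{p}e_{\mu}:=|\mu|^{p}e_{\mu}$. Throughout the paper we fix
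\[
0<\varphi_{0}\le\frac1{105},\qquad K:=6+3\sqrt2,\qquad q:=K\sqrt{\varphi_{0}}.
\]
Since $K^{2}=54+36\sqrt2<105$, we have $q<1$. The following is Theorem 1.1 of \cite{abj2}, with explicit constants.

\begin{theorem}\label{thm:main}
If ${\rm dist}(\varphi,\frac{\pi}{2}\bZ)\le\varphi_{0}$, then $U=U_{\omega}(\varphi)$ has the following properties.
\begin{enumerate}
\item Almost surely, the spectrum of $U$ is pure point.
\item Almost surely, for every $p\ge0$ and every finitely supported $\psi$,
\[\sup_{n\in\bZ}\big\Vert\,|X|^{p}U^{n}\psi\big\Vert<\infty.\]
\item With $g=\frac1{12}|\log q|$ and a constant $c$ depending only on $\varphi_{0}$,
\[
\bE\Big[\sup_{f\in C(\bT),\,\Vert f\Vert_{\infty}\le1}|\langle e_{\mu},f(U)e_{\nu}\rangle|\Big]\le c\,e^{-g|\mu-\nu|}\qquad(\mu,\nu\in\bZ^{2}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Letting $\varphi_{0}$ tend to zero shows that the localization length $1/g$ is at most of order $1/\big|\log|rt|\big|$ as $rt\to0$. The number $1/105$ has not been optimized.
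\end{remark}

The same proof covers the strips with reflecting walls of \cite[Theorem 2.1]{abj2}, with constants independent of the width. It is stated as Theorem \ref{thm:strip} below.

The idea is to remove sites by setting their phases equal to zero. This destroys unitarity, but the operator remains a contraction, and that is enough. In Section \ref{sec:site} we show that removing the starting site costs a factor $\sqrt2$ in the moment of order $1/2$ of the resolvent. In Section \ref{sec:iteration} we follow the large amplitude around a plaquette and remove each site as we leave it. The fourth step would return to a removed site, so every surviving term contains the small amplitude. This gives exponential decay. No decoupling lemma is needed, so the absence of a diagonal part in $S$, noted as an obstacle in \cite{abj2}, does no harm.

Several ingredients are borrowed. Successive removal of sites is the self-avoiding walk expansion, which goes back to Anderson \cite{a} and was used for selfadjoint operators by Hundertmark \cite{h}, Tautenhahn \cite{t} and Schenker \cite{s}. Our iteration is closest to \cite[Section 3]{s}, where each single step is small. A nonunitary restriction, to the exterior of a box, already occurs in \cite[Section 13]{hjs}. Bounding second moments by fractional ones is an idea of Graf \cite{g}, and its unitary version is in \cite{hjs}. The concluding steps, by the Poisson formula and a RAGE argument, follow \cite{hjs} and \cite{ev}. What we add is the iteration around a plaquette for contractions, and the observation that one rank one formula gives both this iteration and the second moment bound in a few lines. The only results used without proof are textbook ones.

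\section{Resolvent estimates for the removal of one site}\label{sec:site}

In this section $U=D_{\omega}S$, where $S$ may be any deterministic unitary. For $A\subset\bZ^{2}$ with characteristic function $\chi_{A}$, and for $|z|<1$, define
\[
U^{A}:=(1-\chi_{A})U,\qquad G^{A}:=(1-zU^{A})^{-1},\qquad G^{A}_{\nu\mu}:=\langle e_{\nu},G^{A}e_{\mu}\rangle .
\]
The operator $U^{A}$ is a contraction which does not depend on the phases in $A$. In particular $\Vert G^{A}\Vert\le(1-|z|)^{-1}$. By the Neumann series, $G^{A}_{\nu\mu}$ is the sum of the amplitudes of the paths from $\mu$ to $\nu$ which avoid $A$ at all positive times. We write $G(z):=G^{\emptyset}=(1-zU)^{-1}$.

\begin{propo}\label{propo:site}
Let $\mu\notin A$ and $A':=A\cup\{\mu\}$. For all $\nu$ and all $|z|<1$,
\begin{align}
\bE\,|G^{A}_{\nu\mu}|^{1/2}&\le\sqrt2\;\bE\,|G^{A'}_{\nu\mu}|^{1/2},\label{eq:half}\\
(1-|z|^{2})\,\bE\,|G^{A}_{\nu\mu}|^{2}&\le\bE\,|G^{A'}_{\nu\mu}|^{1/2}.\label{eq:two}
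\end{align}
\end{propo}

\noindent{\bf Proof.} The vector $h:=G^{A'}e_{\mu}$ and the number $a:=z\langle e_{\mu},Sh\rangle$ do not depend on $\omega_{\mu}$. They satisfy
\begin{equation}\label{eq:h}
h=e_{\mu}+zU^{A'}h,\qquad zU^{A}h=a\omega_{\mu}e_{\mu}+zU^{A'}h.
\end{equation}
Both sums are orthogonal, because $U^{A'}h$ vanishes at $\mu$. Hence $\Vert h\Vert\ge1$ and
\[
\Vert h\Vert^{2}-1=\Vert zU^{A}h\Vert^{2}-|a|^{2}\le|z|^{2}\Vert h\Vert^{2}-|a|^{2},
\]
that is,
\begin{equation}\label{eq:a}
1-|a|^{2}\ge(1-|z|^{2})\Vert h\Vert^{2}>0 .
\end{equation}
Subtracting the identities (\ref{eq:h}) gives $(1-zU^{A})h=(1-a\omega_{\mu})e_{\mu}$, so that
\[
G^{A}_{\nu\mu}=\frac{h_{\nu}}{1-a\omega_{\mu}},\qquad h_{\nu}=G^{A'}_{\nu\mu}.
\]
We now integrate over $\omega_{\mu}$ with the other phases fixed.

For (\ref{eq:half}) we use the classical argument of Kolmogorov and Smirnov, cf.\ \cite{d}. The principal branch $w(\zeta):=(1-a\zeta)^{-1/2}$ is holomorphic near the closed unit disc, and $|\arg w|\le\pi/4$ there. Thus $|w|\le\sqrt2\,{\rm Re}\,w$, and the mean value property gives $\int|w|\,d\ell\le\sqrt2\,w(0)=\sqrt2$. Therefore
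\[
\int|G^{A}_{\nu\mu}|^{1/2}\,d\ell(\omega_{\mu})\le\sqrt2\,|h_{\nu}|^{1/2}.
\]

For (\ref{eq:two}), Parseval's identity gives $\int|1-a\zeta|^{-2}d\ell(\zeta)=(1-|a|^{2})^{-1}$. By (\ref{eq:a}), $|h_{\nu}|\le\Vert h\Vert$ and $\Vert h\Vert\ge1$,
\[
(1-|z|^{2})\int|G^{A}_{\nu\mu}|^{2}\,d\ell(\omega_{\mu})\le\left(\frac{|h_{\nu}|}{\Vert h\Vert}\right)^{2}\le\left(\frac{|h_{\nu}|}{\Vert h\Vert}\right)^{1/2}\le|h_{\nu}|^{1/2}.
\]
Averaging over the other phases proves both claims.\ep

\section{The iteration around a plaquette}\label{sec:iteration}

Under the hypothesis of Theorem \ref{thm:main}, one of $|r|$, $|t|$ is at most $\varphi_{0}$. Call $\tau$ the permutation which carries this small amplitude in (\ref{def:u}), and $\sigma$ the other one. Besides unitarity, all we shall use about $S$ is that, for all $\mu$ and $j$,
\begin{equation}\label{eq:structure}
\begin{gathered}
Se_{\mu}=u_{\mu}e_{\sigma\mu}+v_{\mu}e_{\tau\mu},\qquad|u_{\mu}|\le1,\qquad|v_{\mu}|\le\varphi_{0},\\
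\sigma^{4}\mu=\mu,\qquad|\sigma^{j}\mu-\mu|_{\infty}\le1,\qquad|\tau\mu-\mu|_{\infty}\le1.
\end{gathered}
\end{equation}

\begin{propo}\label{propo:decay}
Let $C:=Kq^{-1/2}/(1-q)$. For all $A$, $\mu$, $\nu$ and all $|z|<1$,
\[
\bE\,|G^{A}_{\nu\mu}|^{1/2}\le C\,q^{|\mu-\nu|_{\infty}/2}.
\]
\end{propo}

\noindent{\bf Proof.} Fix $z$ and $\nu$, and put $F(A,\mu):=\bE|G^{A}_{\nu\mu}|^{1/2}$. With $A'=A\cup\{\mu\}$, the identity $G^{A'}=1+zG^{A'}U^{A'}$ and (\ref{eq:structure}) give
\[
|G^{A'}_{\nu\mu}|\le\delta_{\nu\mu}+\varphi_{0}\,|G^{A'}_{\nu,\tau\mu}|+{\bf 1}_{\{\sigma\mu\notin A'\}}\,|G^{A'}_{\nu,\sigma\mu}|.
\]
Moreover $F(A,\mu)\le\sqrt2\,F(A',\mu)$. This is (\ref{eq:half}) if $\mu\notin A$, and it is trivial if $\mu\in A$. As the square root is subadditive, we obtain for all $A$ and $\mu$
\begin{equation}\label{eq:step}
F(A,\mu)\le\sqrt2\,\Big(\delta_{\nu\mu}+\sqrt{\varphi_{0}}\,F(A',\tau\mu)+{\bf 1}_{\{\sigma\mu\notin A'\}}\,F(A',\sigma\mu)\Big).
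\end{equation}

Set $\mu_{j}:=\sigma^{j}\mu$, $A_{0}:=A$ and $A_{j+1}:=A_{j}\cup\{\mu_{j}\}$. Apply (\ref{eq:step}) to $(A_{j},\mu_{j})$ for $j=0,1,2,3$ in turn. For $j=3$ the last term vanishes, because $\sigma\mu_{3}=\mu_{0}\in A_{4}$. Hence
\begin{equation}\label{eq:loop}
F(A,\mu)\le\sum_{j=0}^{3}2^{(j+1)/2}\Big(\delta_{\nu\mu_{j}}+\sqrt{\varphi_{0}}\,F(A_{j+1},\tau\mu_{j})\Big),
\end{equation}
where the four weights $2^{(j+1)/2}$ add up to $K$.

For $n\ge0$ let $m_{n}$ be the supremum of $F(A,\mu)$ over all $A$ and all $\mu$ with $|\mu-\nu|_{\infty}\ge2n$. By (\ref{eq:loop}), $m_{0}\le K+qm_{0}$. Since $m_{0}\le(1-|z|)^{-1/2}$ is finite, it follows that $m_{0}\le K/(1-q)$. If $n\ge1$ and $|\mu-\nu|_{\infty}\ge2n$, then (\ref{eq:structure}) shows that $\mu_{j}\ne\nu$ and $|\tau\mu_{j}-\nu|_{\infty}\ge2n-2$ for every $j$. So (\ref{eq:loop}) gives $m_{n}\le q\,m_{n-1}$. We conclude that $m_{n}\le Kq^{n}/(1-q)$, and take $n=\lfloor|\mu-\nu|_{\infty}/2\rfloor$.\ep

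\bigskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} Denote by $Q(\mu,\nu)$ the supremum in assertion 3. It is measurable because $C(\bT)$ is separable. By (\ref{eq:two}) with $A=\emptyset$ and Proposition \ref{propo:decay},
\begin{equation}\label{eq:second}
(1-|z|^{2})\,\bE\,|G(z)_{\alpha\mu}|^{2}\le C\,q^{|\alpha-\mu|_{\infty}/2}\qquad(\alpha,\mu\in\bZ^{2},\ |z|<1).
\end{equation}

\medskip\noindent\emph{Assertion 3.} The Poisson integrals of $f\in C(\bT)$ converge uniformly to $f$. By the functional calculus this means that, in operator norm,
\[
f(U)=\lim_{\rho\uparrow1}\,(1-\rho^{2})\int G(\rho\zeta)^{*}G(\rho\zeta)\,f(\bar\zeta)\,d\ell(\zeta).
\]
Consequently, with $\rho$ running through a fixed sequence increasing to $1$,
\[
Q(\mu,\nu)\le\liminf_{\rho\uparrow1}\int\sum_{\alpha}(1-\rho^{2})\,|G(\rho\zeta)_{\alpha\mu}|\,|G(\rho\zeta)_{\alpha\nu}|\,d\ell(\zeta).
\]
Take expectations. Fatou's lemma, Tonelli's theorem, the Cauchy-Schwarz inequality for $\bE$ and (\ref{eq:second}) give
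\[
\bE\,Q(\mu,\nu)\le C\sum_{\alpha}q^{(|\alpha-\mu|_{\infty}+|\alpha-\nu|_{\infty})/4}\le C\,q^{|\mu-\nu|_{\infty}/8}\sum_{\alpha}q^{|\alpha-\mu|_{\infty}/8}.
\]
The last step uses that $|\alpha-\mu|_{\infty}+|\alpha-\nu|_{\infty}$ is at least $|\mu-\nu|_{\infty}$ and at least $|\alpha-\mu|_{\infty}$. Since $|\mu-\nu|\le\sqrt2\,|\mu-\nu|_{\infty}$ and $8\sqrt2<12$, assertion 3 holds with $c:=C\sum_{\alpha\in\bZ^{2}}q^{|\alpha|_{\infty}/8}$.

\medskip\noindent\emph{Assertion 2.} By assertion 3, each of the countably many sums
\begin{equation}\label{eq:sums}
\sum_{\mu}(1+|\mu|)^{k}\,Q(\mu,\nu),\qquad\nu\in\bZ^{2},\quad k=0,1,2,\dots,
\end{equation}
has finite expectation. From now on fix $\omega$ in the event of probability one on which all of them are finite. As $|\langle e_{\mu},U^{n}e_{\nu}\rangle|\le Q(\mu,\nu)$ for all $n\in\bZ$, a finitely supported $\psi$ satisfies
\[
\sup_{n\in\bZ}\big\Vert\,|X|^{p}U^{n}\psi\big\Vert\le\sum_{\nu}|\psi_{\nu}|\sum_{\mu}|\mu|^{p}\,Q(\mu,\nu)<\infty .
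\]

\medskip\noindent\emph{Assertion 1.} We use Wiener's lemma \cite[Section I.7]{k}: if a complex measure $m$ on $\bT$ has no atoms, then $\frac1N\sum_{n=1}^{N}|\int\lambda^{n}dm(\lambda)|^{2}\to0$. Let $\phi$ be the projection of $e_{\nu}$ onto the continuous subspace of $U$. For every $n$,
\[
\Vert\phi\Vert^{2}=\langle U^{n}\phi,U^{n}e_{\nu}\rangle\le\sum_{\mu}|\langle e_{\mu},U^{n}\phi\rangle|\,Q(\mu,\nu).
\]
Average over $n=1,\dots,N$. For each $\mu$ the average of $|\langle e_{\mu},U^{n}\phi\rangle|$ is at most $1$, and it tends to $0$ by Wiener's lemma and the Cauchy-Schwarz inequality. Since $Q(\cdot,\nu)$ is summable by (\ref{eq:sums}), dominated convergence gives $\phi=0$. This holds for every $\nu$, so the continuous subspace is trivial.\ep

\bigskip

Finally we consider reflecting walls. Let $\Lambda\subset\bZ^{2}$ be any union of cycles of $\pi_{\circlearrowleft}$, for example the strip $\bZ\times\{-2M+2,\dots,2M+1\}$. For $\mu\in\Lambda$ define
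\[
S^{\Lambda}e_{\mu}:=\begin{cases}S(\varphi)e_{\mu}&\text{if }\pi_{\circlearrowright}\mu\in\Lambda,\\ e_{\pi_{\circlearrowleft}\mu}&\text{otherwise.}\end{cases}
\]
This operator is unitary on $l^{2}(\Lambda)$. Indeed, up to the permutation $\pi_{\circlearrowleft}$, it acts as $\left(\begin{smallmatrix}t&ir\\ ir&t\end{smallmatrix}\right)$ on the pairs $\{\mu,\pi_{\circlearrowleft}^{-1}\pi_{\circlearrowright}\mu\}$ contained in $\Lambda$, and as the identity on the remaining sites. For strips it is the restriction studied in \cite{abj2}.

\begin{theorem}\label{thm:strip}
If ${\rm dist}(\varphi,\pi\bZ)\le\varphi_{0}$, the three assertions of Theorem \ref{thm:main} hold for $D_{\omega}S^{\Lambda}$ on $l^{2}(\Lambda)$, with the same $c$ and $g$ for every $\Lambda$.
\end{theorem}

\noindent{\bf Proof.} The operator $S^{\Lambda}$ satisfies (\ref{eq:structure}) with $\sigma=\pi_{\circlearrowleft}$. At the sites with $\pi_{\circlearrowright}\mu\in\Lambda$ take $\tau\mu=\pi_{\circlearrowright}\mu$, and at the others take $\tau\mu=\mu$ and $v_{\mu}=0$. The proofs above use only unitarity and (\ref{eq:structure}), so they apply with $\Lambda$ in place of $\bZ^{2}$.\ep

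\end{document}
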